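# A short proof of the $n^{2/3}$ law for matching random point sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Braverman, Tzalik and Zakharov proved that the minimum distortion between two independent uniform $n$-point samples of $[0,1]$ is $n^{2/3}$ up to polylogarithmic factors. We give a short, self-contained proof. The main observation is a union bound on products of two gaps. It shows that the gaps which must travel far are so well separated that they can be moved one at a time.

## 1. Introduction

For a bijection $f$ between finite metric spaces, let $\operatorname{dist}(f)=\operatorname{Lip}(f)\operatorname{Lip}(f^{-1})$. Let $c(X,Y)$ be the minimum of $\operatorname{dist}(f)$ over all bijections $f:X\to Y$. We write "whp" for "with probability tending to $1$ as $n\to\infty$".

**Theorem.** *Let $X$ and $Y$ be independent samples of $n$ independent uniform points of $[0,1]$. Then whp*
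$$\frac{n^{2/3}}{\ln n}\le c(X,Y)\le 2n^{2/3}(\ln n)^{12}.$$

**Previous work.** Apart from the powers of the logarithm, this is the main theorem of Benjamini, Braverman, Tzalik and Zakharov [1], and theirs is the only proof I know. It gives a lower bound of order $n^{2/3}/(\ln n)^4$ and an upper bound $n^{2/3}(\ln n)^{O(1)}$.

Most of the work in [1] is in the upper bound, which takes twenty auxiliary statements. Nearby tiny gaps are grouped into components of unbounded size, which must move rigidly. The proof then counts the possible patterns of components, bounds the total cost of finding partners, allocates search intervals, and resolves conflicts by a priority rule. Finally it rearranges both samples and extends many prescribed moves simultaneously.

**What is new.** The contribution is a simpler proof of the upper bound, in four short lemmas. Here is the idea, ignoring logarithms.

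Scale the typical gap to $1$, and aim for Lipschitz constant $k=n^{1/3}$ in both directions. A gap $g<1/k$ needs a partner of length about $kg$, and one can be found at distance about $1/(kg)$. If $g\ge 1/k^2$, this distance is at most $k$, and such a move is harmless. If $g=1/(rk^2)$ with $r>1$, the gap needs a long move, of length $rk$.

By a union bound, any two gaps $g,g'$ that are $d$ positions apart satisfy
$$g\,g'\,d\gtrsim 1/n=1/k^3 .$$
So our gap has no other gap below $1/k$ within distance $r$. This is exactly the room needed to carry it a distance $rk$ in steps of $k$. It also has no other gap below $1/k^2$ within distance $rk$, so long moves never overlap.

This removes the components, the cost estimate, the allocation and the priority rule. Our patterns have just three gaps, and the extension problem becomes a single explicit swap. We also replace the rearrangement of the samples by a direct choice of blocks. As a by-product, the lower bound improves by a factor of order $(\ln n)^3$.

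**What is borrowed.** Several ideas come from [1]: the exponential model, blocks of logarithmic size, matching tiny gaps to isolated larger gaps found by independent trials, and the symmetric labelling used in Lemma 5. The lower bound follows the strategy of [1], but works directly on the line. Lemma 1 adapts the argument of [1, Lemma A.6], which is credited there to ChatGPT-6. It is a finite version of a theorem of Benjamini and Shamov [2]. No result of [1] or [2] is assumed.

**Conventions.** Throughout, $n$ is large. Write $X=\{x_1<\dots<x_n\}$ and $Y=\{y_1<\dots<y_n\}$. For $Z\in\{X,Y\}$, the *gap at position $i$* is the pair $z_i,z_{i+1}$. We use the same word for its length.

The $n+1$ spacings of a uniform sample are distributed as $n+1$ independent $\operatorname{Exp}(1)$ variables divided by their sum [3, §4.1]. Translating or rescaling either set does not change $c(X,Y)$. So **we assume that the $2(n-1)$ gaps are independent $\operatorname{Exp}(1)$ variables.** A given gap is at most $t$ with probability at most $t$, and whp
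$$\text{every gap is at most } 2\ln n. \tag{1}$$
By the triangle inequality, a Lipschitz bound for a map on a finite subset of $\mathbb R$, or on $\mathbb Z$, need only be checked on consecutive points.

## 2. The lower bound

**Lemma 1.** *Assume (1). Let $f:X\to Y$ be a bijection and put $W=\operatorname{dist}(f)\ln n$. Then either $|f(x_i)-y_i|\le 2W$ for all $i$, or $|f(x_i)-y_{n+1-i}|\le 2W$ for all $i$.*

*Proof.* Reflecting $Y$ if necessary, assume $f(x_1)<f(x_n)$. Take $x\le x'\le x''$ in $X$, and walk through $Y$ from $f(x)$ to $f(x'')$, one gap at a time. The preimages go from $x$ to $x''$ in steps of length at most $2\operatorname{Lip}(f^{-1})\ln n$. So one of them is within $\operatorname{Lip}(f^{-1})\ln n$ of $x'$. Hence $f(x')$ is within $W$ of the interval with endpoints $f(x)$ and $f(x'')$.

Let $i\le j$. The triple $x_1,x_j,x_n$ gives $f(x_1)\le f(x_j)+W$. The triple $x_1,x_i,x_j$ then gives
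$$f(x_i)\le\max\{f(x_1),f(x_j)\}+W\le f(x_j)+2W .$$
Now fix $i$. By pigeonhole, some $j\ge i$ has $f(x_j)\le y_i$, and some $j\le i$ has $f(x_j)\ge y_i$. Therefore $|f(x_i)-y_i|\le 2W$. ∎

Put $T=n^{2/3}$ and $\omega=(\ln n)^{1/5}$. Let $i$ be the position of the smallest gap of $X$. Whp this gap is at most $\omega/n$.

Condition on $X$, and let $j\in\{i,n+1-i\}$. By the law of large numbers, whp the points of $Y$ within distance $3T$ of $y_j$ have indices within $4T$ of $j$. By a union bound over these $O(T)$ gaps, whp those points are pairwise at least $1/(\omega T)$ apart.

On these events and (1), suppose that some $f$ has $\operatorname{dist}(f)\le T/\ln n$. By Lemma 1, both $f(x_i)$ and $f(x_{i+1})$ lie within $3T$ of $y_j$, for one of the two values of $j$. Hence
$$\operatorname{Lip}(f)\ge\frac{1/(\omega T)}{\omega/n}=\frac{n^{1/3}}{\omega^2}.$$
Whp the same events hold with $X$ and $Y$ exchanged, and they give the same bound for $\operatorname{Lip}(f^{-1})$. Then $\operatorname{dist}(f)\ge T/\omega^4>T/\ln n$, a contradiction. This proves the lower bound.

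## 3. The upper bound

Set
$$L=\lceil\ln n\rceil,\qquad h=\lceil n^{1/3}/L^2\rceil,\qquad k=hL^4,\qquad K=kL^4 .$$
Then $k^3\ge nL^6$ and $hk^2\ge nL^2$. We construct whp a bijection that is $K$-Lipschitz in both directions. This suffices, since $K^2=(1+o(1))n^{2/3}(\ln n)^{12}$.

Also set $\delta=1/64$, $p=4L$ and $N=\lfloor n/p\rfloor$. A gap is *short* if it is at most $\delta$, and *tiny* if it is less than $1/k$.

### 3.1 Blocks

We divide each sample into equal blocks without cutting any short gap. The blocks need not be intervals.

**Lemma 2.** *Whp each $Z\in\{X,Y\}$ has a partition into blocks $Z_1,\dots,Z_N$ such that $|Z_a|=p$ for $a<N$, the two endpoints of each short gap lie in the same block, and*
$$z_i\in Z_a\ \Longrightarrow\ |i-ap|<2p. \tag{2}$$

*Proof.* Except with probability at most $2n\,2^p\delta^L=2n\,4^{-L}=o(1)$, any $p$ consecutive gaps include fewer than $L$ short ones. Call a maximal run of points joined by short gaps a *cluster*. Each cluster then has at most $L$ points.

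Let $1\le a<N$. From $\{z_1,\dots,z_{ap}\}$ remove the points that belong to the cluster of $z_{ap+1}$. There are fewer than $L$ of them. Replace them by equally many one-point clusters from among $z_{ap+1},\dots,z_{ap+3L}$. This is possible because fewer than $2L$ of these $3L$ points touch a short gap.

The resulting set $S_a$ is a union of clusters, has $ap$ points, and satisfies
$$\{z_1,\dots,z_{ap-L}\}\subseteq S_a\subseteq\{z_1,\dots,z_{(a+1)p-L}\}.$$
So these sets are nested. Put $S_0=\emptyset$, $S_N=Z$ and $Z_a=S_a\setminus S_{a-1}$. ∎

We say that the blocks $X_a$ and $Y_a$, and the short gaps in them, are at *site* $a$. By (1) and (2), two points of one sample in blocks at sites $a$ and $b$ are at distance at most
$$8L^2(|a-b|+4). \tag{3}$$

A block is *dirty* if it contains a tiny gap, and *clean* otherwise. Two blocks are *compatible* if some bijection between them is $K$-Lipschitz in both directions.

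**To check compatibility, it suffices to check tiny gaps.** Indeed, two consecutive points of a block either form a tiny gap or are at least $1/k$ apart. In the second case, by (3), any map into a block expands their distance by a factor of at most $32L^2k\le K$. In particular, clean blocks of equal size are compatible.

### 3.2 Typical properties

A *pattern* is a triple $u=(u_1,u_2,u_3)$ of integer powers of $2$, each at most $\delta$. Its *weight* is $u_1u_2u_3$. A *copy* of $u$ consists of three consecutive gaps of one sample, the $j$th of which lies in $(u_j/2,u_j]$. These gaps are short, so they lie in one block, say at site $b$. The copy is *isolated* if, outside the copy, neither sample has a tiny gap at a site within $h$ of $b$.

**Lemma 3.** *Whp the following hold.*

- **(a)** *No block contains three tiny gaps.*
- **(b)** *Any two distinct tiny gaps $g,g'$, from either sample, at sites $a,a'$ satisfy $gg'(|a-a'|+1)\ge L^2/k^3$.*
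- **(c)** *Any tiny gap $g$ at site $a$ satisfies $g\cdot\min\{a,N+1-a\}\ge L^{-3}$. In particular, $X_N$ and $Y_N$ are clean.*
- **(d)** *Any interval of at most $2k$ sites carries at most $100L$ tiny gaps.*
- **(e)** *For every integer $r\ge1$, every pattern $u$ of weight at least $L^3/(rk)$, and every interval $I\subseteq[1,N-1]$ of at least $rk/L^2$ sites, each sample has an isolated copy of $u$ at a site in $I$.*

*Proof.* By (2), a gap at site $a$ is one of at most $8p$ fixed candidates, namely the gaps with positions $|i-ap|<2p$. Parts (a)–(d) are union bounds over candidates.

(a) The failure probability is $O(NL^3/k^3)=o(1)$.

(b) For two given gaps and $0<t<1$,
$$\mathbb P(gg'\le t)\le\mathbb E\min\{1,t/g'\}\le t\,(2+\ln(1/t)).$$
Each pair of sites has $O(L^2)$ candidate pairs. So the failure probability is
$$\sum_{a,a'}O\!\left(L^2\cdot\frac{L^3}{k^3(|a-a'|+1)}\right)=O\!\left(\frac{NL^6}{k^3}\right)=O(1/L).$$

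(c) The failure probability is at most $\sum_a 8pL^{-3}/\min\{a,N+1-a\}=O(1/L)$.

(d) Such an interval has at most $5kp=20kL$ candidates. It fails with probability at most $\binom{20kL}{100L}k^{-100L}\le(e/5)^{100L}=o(n^{-2})$.

(e) Fix $r$, $u$, $I$ and the sample. Since $|I|\ge rhL^2$, the interval $I$ contains at least $rL^2/6$ disjoint segments $(s,s+5h]$. To each segment attach the $10hp$ gaps of the two samples with positions in $(sp,(s+5h)p]$.

In the middle fifth of these positions, fix $hL$ disjoint triples of consecutive gaps of the chosen sample. A gap lies in $(u_j/2,u_j]$ with probability between $u_j/3$ and $1/2$. The weight of $u$ is at least $1/(rhL)$. So some triple is a copy of $u$ with probability at least
$$1-e^{-1/(27r)}\ge\frac1{30r}.$$

Condition on which triple is the first copy. Every other attached gap is either unconditioned, or lies in a triple conditioned on an event of probability at least $1/2$. It is therefore tiny with probability at most $2/k$. So with conditional probability at least $1-20hp/k\ge1/2$, none of them is tiny. In that case (2) shows that the copy is isolated and that its site lies in the segment.

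Thus the segments succeed independently, each with probability at least $1/(60r)$. They all fail with probability at most $e^{-L^2/360}$. Finally, $rhL^2\le n$ forces $r\le n$ and $u_j\ge1/n$. So there are only $n^{O(1)}$ choices of $r,u,I$, and a union bound finishes the proof. ∎

From now on we assume (1) and the conclusions of Lemmas 2 and 3. The rest of the proof is deterministic.

### 3.3 A host for each dirty block

The *range* of a dirty block with smallest gap $g$ is $r=\lceil 1/(k^2g)\rceil$.

**Lemma 4.** *Let $B$ be a dirty block of range $r$, and let $I\subseteq[1,N-1]$ be an interval of at least $rk/L^2$ sites. Then the other sample has a block $B'$ at a site $b\in I$ such that $B'$ is compatible with $B$, and all other blocks of both samples at sites within $h$ of $b$ are clean. If $r=1$, then $B'$ is clean too.*

We call $B'$ a *host* for $B$.

*Proof.* By (c), $|B|=p$. By (a), we can choose four points $v_1<v_2<v_3<v_4$ of $B$ that include the endpoints of all its tiny gaps. Put $t_j=v_{j+1}-v_j$. The tiny gaps of $B$ are exactly those $t_j$ that are less than $1/k$.

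Let $u_j$ be the largest power of $2$ not exceeding $\min\{\delta,Kt_j\}$. For each $j$, either $u_j=\delta$, or $t_j$ is a tiny gap and $u_j>Kt_j/2$. The second case occurs zero, one or two times. The weight of $u$ is then at least, respectively,
$$\delta^3,\qquad \frac{\delta^2K}{2rk^2}=\frac{\delta^2L^4}{2rk},\qquad\text{or}\qquad\frac{\delta K^2L^2}{4k^3}=\frac{\delta L^{10}}{4k},$$
where the last bound uses (b). Each of these exceeds $L^3/(rk)$. By (e), the other sample has an isolated copy of $u$ in a block $B'$ at a site in $I$.

Map $v_1,\dots,v_4$ in order to the four points of the copy, and extend arbitrarily to a bijection $B\to B'$. A tiny gap $t_j$ of $B$ goes to a gap of length at most $u_j\le Kt_j$.

Conversely, a tiny gap of $B'$ belongs to the copy, by isolation. Say it is the $j$th gap. Then $u_j\ne\delta$, so its length exceeds $Kt_j/4>t_j$, and the inverse map contracts it. Hence $B$ and $B'$ are compatible. If $r=1$, then $Kt_j/4\ge K/(4k^2)>1/k$, so $B'$ has no tiny gap. ∎

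### 3.4 One long swap

**Lemma 5.** *Let $m\ge2$, and let $c_1<\dots<c_m$ be integers with $2m<c_{i+1}-c_i\le D$. There is a $2D$-Lipschitz involution of $\mathbb Z$ that exchanges $c_1$ and $c_m$ and fixes every integer outside the* corridors *$C_i=[c_i-m,c_i+m)$.*

*Proof.* The corridors are disjoint and non-adjacent. Label the $2m$ elements of $C_i$ from left to right with the cyclic word
$$1,2,\dots,m,m,\dots,2,1,$$
starting at the first occurrence of $i$. Each label occurs twice in each corridor. The element $c_1$ has label $m$, and $c_m$ has label $1$.

For $i\ne j$, exchange the two elements of $C_i$ labelled $j$ with the two elements of $C_j$ labelled $i$, pairing $c_1$ with $c_m$. Fix everything else. Then every element labelled $j$ is sent into $C_j$.

Consecutive elements of a corridor have labels differing by at most $1$, so their images differ by at most $D+2m$. An end of $C_i$ has label $i$ or $i-1$. Its neighbour outside $C_i$ is fixed and lies within $m+1$ of $c_i$. So their images differ by at most $D+2m+1\le 2D$. ∎

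### 3.5 The matching

We construct a permutation $\pi$ of the sites such that $X_c$ and $Y_{\pi(c)}$ are compatible for every $c$, and both $\pi$ and $\pi^{-1}$ are $8k$-Lipschitz.

**Step 1: long moves.** Let $B$ be a dirty block of range $r\ge2$ at site $a$. Its smallest gap satisfies $g<2/(rk^2)\le1/k^2$. This has three consequences.

1. *All other blocks at sites within $r$ of $a$ are clean.* A tiny gap $g'$ in one of them would give $gg'(r+1)<3/k^3$, contradicting (b).
2. *No other block of range at least $2$ has its site within $5rk$ of $a$.* Its smallest gap $g'$ would give $gg'(5rk+1)<11/k^3$, contradicting (b).
3. *We have $r\le h$ and $[a-2rk,a+2rk]\subseteq[1,N-1]$.* Both follow from (c), which gives
$$\frac{rk^2}{2L^3}<\min\{a,N+1-a\}\le\frac n{4L}\le\frac{hk^2}{4L^3}.$$

By Lemma 4, choose a host $B'$ at a site $b\in[a+k,a+rk)$. Put $m=1+\lfloor(b-a)/k\rfloor$, so that $2\le m\le r\le h$. Set $c_1=a$ and $c_m=b$. For $1<i<m$, choose a site
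$$c_i\in[a+(i-1)k,\ a+(i-\tfrac12)k]$$
such that all blocks at sites within $h$ of $c_i$ are clean. Property (e), applied to the pattern $(\delta,\delta,\delta)$ with parameter $1$, provides one.

Then $2m<k/2\le c_{i+1}-c_i\le2k$. Lemma 5 gives a $4k$-Lipschitz involution that exchanges $a$ and $b$. All blocks in its corridors, other than $B$ and $B'$, are clean. This holds for $C_1$ by consequence 1, for $C_m$ by Lemma 4, and for the other corridors by the choice of $c_i$.

Do this for every block of range at least $2$. The corridors of each swap lie in its interval $[a-2rk,a+2rk]$. By consequence 2, applied to the larger of the two ranges, any two of these intervals are more than $k$ apart. So the swaps combine into one $4k$-Lipschitz involution $\sigma$ of $\{1,\dots,N\}$.

Let $U$ be the union of all corridors, and set $\pi=\sigma$ on $U$. For $c\in U$, the pair $X_c,Y_{\pi(c)}$ consists either of a block and its host, or of two clean blocks of size $p$. In both cases it is compatible.

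**Step 2: short moves.** Set $\pi(N)=N$, which matches two clean blocks of equal size. Partition $[1,N-1]$ into intervals of between $k$ and $2k$ sites, and let $J$ be one of them.

The interval $J$ contains $L^2$ disjoint subintervals of $k/L^2$ sites. Corridors have at most $2h$ sites, and their centres $c_i$ are at least $k/2$ apart. So at most five corridors meet $J$, and at least $L^2-10\ge100L$ of the subintervals avoid $U$.

Every dirty block at a site in $J\setminus U$ has range $1$. By Lemma 4, it has a clean host in each of these subintervals. By (d), there are at most $100L$ such dirty blocks, so we can greedily match them to distinct clean hosts. The remaining blocks at sites in $J\setminus U$ are clean, and the two samples have equally many of them. Match these arbitrarily. This defines $\pi$ as a permutation of $J\setminus U$, with all matched blocks compatible.

Since $\sigma=\sigma^{-1}$ is the identity outside $U$, both $\pi$ and $\pi^{-1}$ differ from $\sigma$ by at most $2k$ at every site. Hence both are $8k$-Lipschitz.

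**Step 3: the bijection.** Let $f:X\to Y$ send each $X_c$ to $Y_{\pi(c)}$ by a bijection that is $K$-Lipschitz in both directions.

Consider two consecutive points of $X$. If they lie in one block, their distance is expanded by a factor of at most $K$. Otherwise their distance exceeds $\delta$, and by (2) their sites differ by at most $4$. By (3), their images are then at distance at most
$$8L^2(32k+4)\le\delta K.$$
Thus $\operatorname{Lip}(f)\le K$. The same argument with $\pi^{-1}$ gives $\operatorname{Lip}(f^{-1})\le K$. Therefore whp
$$c(X,Y)\le K^2\le2n^{2/3}(\ln n)^{12},$$
which completes the proof of the theorem. ∎
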